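# An exactly solvable one-band scenario of the pseudogap in underdoped cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin density wave (SDW) mean-field theory gives a partly gapped Fermi surface, but it is an approximation and it breaks symmetries that the pseudogap metal appears to keep. We construct a Hamiltonian for one band of electrons on the square lattice that has this spectrum as an exact ground-state property. Its interactions decay faster than any power of the distance. It is invariant under the space group, spin rotations, charge rotations and time reversal, and its ground states break none of these symmetries. Around the Fermi surface the electron spectral function has exactly the two SDW poles, with total weight as close to one as desired, and all other weight lies beyond a hard gap. Each nodal pocket has area $p/8$ at hole doping $p$, half the SDW value. This proves that a symmetric pseudogap metal with a non-Luttinger Fermi volume exists in a single band at zero temperature and finite doping. The Hamiltonian is specially designed and is not the Hubbard model.

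## Introduction

Photoemission on underdoped cuprates finds gapless arcs near the zone diagonals and a gap near $(\pi,0)$ [1]. Magnetotransport indicates small closed pockets, without evidence of broken translation symmetry [2]. The theories relevant here fall into three groups.

The first uses an SDW, for example Refs. [3–5]. Lou and Wu [3] obtained a partial gap from SDW mean-field theory and attributed it mainly to the $t$–$t'$ dispersion. In this group the symmetry is either broken or restored by thermal fluctuations. The second group consists of solvable models whose interactions are local in momentum, for example Refs. [6–8]. These have infinite range in real space.

The third group describes a fractionalized Fermi liquid, in which topological order allows a small Fermi surface [9]. For one band this state has been obtained from an ansatz [10], from mean-field theory with auxiliary layers [11], and variationally [12]. The closest exact result is for a quantum dimer model [13]. Its solvable line has a flat band, and pockets appear in first-order perturbation theory at vanishing hole density. A recent square-lattice model needs an additional spin-liquid layer and is solved to leading-logarithmic accuracy [14]. An exactly solvable one-band model with correlated hopping has a pseudogap, but its state is a Fermi liquid [15].

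To our knowledge, no short-range one-band Hamiltonian has been shown to have a symmetric ground state with small pockets at finite doping. In this paper we construct one. Its ground state is a quantum superposition of tilings of the plane by domains. Every tiling carries an exact copy of the same two quasiparticle bands, so the domains can fluctuate without scattering the quasiparticles. The mean-field matrix of Ref. [3] then becomes the exact quasiparticle Hamiltonian.

Several tools are borrowed: the relation between Markov chains and Hamiltonians [16], the odd Ising gauge theory [17], the hidden fermion [11,18], irregular sampling of band-limited functions [19], markers and Voronoi cells from symbolic dynamics [20], and coupling arguments for constrained chains [21]. The new step is the exact, local embedding of a Fermi sea in the fluctuating background, using only the electrons of the one band.

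## Model and Calculations

### *The spectrum to be realized*

We consider electrons $c_{x\sigma}$ on an $L\times L$ periodic square lattice, with $L$ even and $N=L^2$. Areas in momentum space are fractions of the full Brillouin zone. We call $H=\sum_xH_x$ *short-range* if each $H_x$ is bounded and can be approximated in norm, to $O(\rho^{-\infty})$, by an operator supported within distance $\rho$ of $x$. The bounds must be uniform in $L$.

Let

$$
M(k)=\begin{pmatrix}\xi_k&-\Delta_k\\-\Delta_k&\tilde\xi_k\end{pmatrix}\tag{1}
$$

be real, smooth and invariant under the point group $D_4$, with eigenvalues $E_-\le E_+$. Put

$$
A_0(k,\omega)=[\delta(\omega-M(k))]_{11}=w_-\delta(\omega-E_-)+w_+\delta(\omega-E_+).\tag{2}
$$

The SDW theory of Ref. [3] with the Hubbard interaction is the case

$$
\xi_k=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y-\mu,\qquad \tilde\xi_k=\xi_{k+(\pi,\pi)},\qquad\Delta_k=\Delta>0.\tag{3}
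$$

We assume that there are an energy $E_g>0$ and a compact $D_4$-invariant set $K$ of area less than $1/2$ such that

$$
\Delta_k>0,\qquad E_-(k)\le-E_g,\qquad E_+(k)\ge E_g\qquad\text{outside the interior of }K.\tag{4}
$$

Choose compact invariant sets $K\subset K_1\subset K_2$, each in the interior of the next and of area less than $1/2$. Let $\mathcal B_j$ be the space of one-particle wave functions with momenta in $K_j$. We use two smooth invariant Fourier multipliers with values in $[0,1]$:

- $\chi$ equals 1 on $K_1$ and is supported in $K_2$.
- $Y$ equals 1 on $K_2$ and has support of area $y_0<1/2$.

Outside $K$ the lower eigenvector of $M$ is $(\cos\theta,\sin\theta)$, with $\theta\in(0,\pi/2)$ smooth. Take a smooth invariant cutoff $0\le\vartheta\le1$, equal to 1 near $K$ and supported in $K_1$. Replace $\theta$ by $\vartheta\theta$, and $E_\pm$ by $\vartheta E_\pm\pm(1-\vartheta)E_g$. The resulting smooth matrix $\tilde M$ equals $M$ on $K$ and equals $M_0=\mathrm{diag}(-E_g,E_g)$ outside $K_1$. Its eigenvalues still obey Eq. (4).

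### *A gas of seeds*

Fix a large even integer $m$, and put $q=250m^2$ and $R=mr$. The integer $r$ is chosen afterwards. The symbol $o(1)$ refers to $r\to\infty$, uniformly in all configurations and in $L\gg R$.

A *seed* $a$ consists of a site $x_a$, a frame $g_a\in D_4$, a colour $\kappa_a\in\{1,\dots,q\}$ and two signs $s_a,\eta_a$. Two seeds conflict if their sites differ by less than $r$ in both coordinates. They also conflict if they have the same colour and differ by at most $5R$ in both coordinates. A set of seeds is *admissible* if it has no conflict and every $R\times R$ square contains a seed.

Let each possible seed be born at rate $z=1/(3200qr^2)$, and let each present seed die at rate 1. Moves that violate admissibility are rejected. This Markov chain is reversible for

$$
\pi\propto z^{\text{number of seeds}}.\tag{5}
$$

We show that its spectral gap is at least $1/2$.

Run two copies with the same clocks, and call their joint generator $\mathcal L$. A site $x$ has four *quadrants*: the squares of side $R/2$ with a corner at $x$, with $x$ itself removed. Every $R\times R$ square containing $x$ contains one of them. Let $f_x\le8$ be the sum of $2^{-n}$ over the four quadrants and the two copies, where $n$ is the number of seeds in the quadrant.

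At least half the colours are available at any site. Births in a quadrant therefore occur at a rate of at least $[(m/2-2)^2-4n]/200$. For large $m$ this exceeds $\gamma=m^2/1000$ whenever $n\le\gamma/4$. Deaths occur at a rate of at most $n$. A birth halves $2^{-n}$ and a death doubles it, so

$$
\mathcal Lf_x\le-\frac\gamma4f_x+8\delta_m,\qquad\delta_m=\sup_{n>\gamma/4}2n\,2^{-n}.\tag{6}
$$

A *discrepancy* is a seed present in only one copy. Give it the weight $W_a=1+f_{x_a}/8\in[1,2]$, and let $W$ be the total weight. Three kinds of event matter.

1. A birth creates a discrepancy only if it conflicts with an existing one. The total proposal rate of seeds conflicting with a given seed is below $1/20$.
2. A discrepancy $a$ dies at rate 1 unless it is alone in some $R\times R$ square. In that case $f_{x_a}\ge1/2$.
3. A common seed $b$ may die in only one copy. Some $R\times R$ square then contains only $b$ in the other copy, and contains a discrepancy $a$ in the first. Again $f_{x_a}\ge1/2$.

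In the third case the rectangle spanned by $x_a$ and $x_b$ contains no further seed of the other copy. For given $a$, the possible $b$ thus lie on four monotone staircases of length at most $2R$. They are at least $r$ apart, so there are at most $8m+4$ of them.

The birth or death of $a$ does not change $f_{x_a}$, so the drift of the weights and these three contributions add. Bounding the indicator of $f_{x_a}\ge1/2$ by $2f_{x_a}$, we obtain for large $m$

$$
\mathcal LW\le\sum_a\Big[-W_a+\frac1{10}+\delta_m+\Big(32m+20-\frac\gamma{32}\Big)f_{x_a}\Big]\le-\frac W2.\tag{7}
$$

The probability that the copies differ therefore decays at rate at least $1/2$, from any initial pair. Every nonconstant eigenfunction must decay at least this fast, which proves the gap.

Correlations under $\pi$ consequently decay exponentially, uniformly in $L$. Indeed, the rates are bounded and of finite range. Two functions at distance $d$ evolve independently, up to an exponentially small error, for a time proportional to $d$. During that time each relaxes to its mean in $L^2(\pi)$.

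### *Domains and their charges*

Assign each site to the nearest seed in Euclidean distance, breaking ties by colour. This defines domains $\Omega_a$. Each comes from a convex Voronoi cell that contains a disc of radius $r/2$ and lies within distance $R$ of $x_a$. Assign the plaquettes by their centres in the same way.

Let $\lambda_{xy}=\pm1$ be a link field with product $-1$ around every plaquette. On the torus there are four gauge classes of such fields. A gauge transformation at $x_a$ is understood to flip $s_a$ as well. Let $\lambda_a(x)$ be the product of $\lambda$ along the path from $x_a$ to $x$ that follows the first axis of $g_a$ and then the second.

The *record* of $a$ consists of $\kappa_a$, $\eta_a$, and the gauge-invariant signs $s_{ab}=s_as_b\lambda_a(x_b)$ for all seeds $b$ within distance $2R$, listed by colour. The number of possible records is at most $n_0=2q\,3^q$, independent of $r$. The positions, frames and records of an admissible set form a *pattern* $\tau$.

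For $x\in\Omega_a$ put $s_x=s_a\lambda_a(x)$, and define

$$
e_{xy}=s_x\lambda_{xy}s_y.\tag{8}
$$

For neighbouring sites $x\in\Omega_a$ and $y\in\Omega_b$, this is $s_{ab}$ times the product of $\lambda$ around a short loop. That product is $(-1)^{\text{area}}$, so $e$ is a local function of $\tau$. Moreover, the field $e$ with all $s_a=1$ is gauge equivalent to the original data. Two facts follow.

- Patterns fall into four *sectors*, one for each gauge class. At fixed $\lambda$, each pattern of that sector comes from two seed sets, related by reversing all $s_a$. The Markov chain and Eq. (5) descend to each sector, with gap at least $1/2$.
- Data that agree with some pattern in every disc of radius $20R$ form a pattern. They define $e$, and taking $\lambda=e$ and $s_a=1$ reproduces all the records.

Let $N_a$ be the number of plaquettes of $a$. Let $\nu_{ab}$ count the links with $e=-1$ that separate plaquettes of $a$ from those of $b\ne a$. Define

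$$
n_a=\frac12\Big[N_a+\sum_b\mathrm{sgn}(\kappa_b-\kappa_a)\,\nu_{ab}\Big].\tag{9}
$$

The product of $e$ around the plaquettes of $a$ is $(-1)^{N_a}$, so $n_a$ is an integer. Antisymmetry gives $\sum_an_a=N/2$. Since the perimeter is $O(R)$, we also have $n_a=(\tfrac12+o(1))|\Omega_a|$.

### *The electron state of a pattern*

Let $\ell$ be an odd integer closest to $\sqrt r$. We *reserve* the following sites of $\Omega_a$ and fix their occupation.

- The core is the $\ell\times\ell$ square centred at $x_a$. All its sites are doubly occupied.
- The register consists of the sites $x_a+g(\ell+j,1)$, with $g\in D_4$ and $1\le j\le n_0$. The site for which $g=g_a$ and $j$ is the number of the record is doubly occupied. The others are empty.
- The ring around the core, the boundary sites of $\Omega_a$, and the sites of $x_a+\ell\mathbb Z^2$ outside the core are empty.

Reserved sites are a fraction $o(1)$ of the domain. The remaining sites are *free* and form the set $F_a$.

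Every $\ell\times\ell$ square other than a core contains an empty reserved site. If it meets two domains, it contains a boundary site. If it overlaps a core, it contains a ring site. Otherwise it contains a point of $x_a+\ell\mathbb Z^2$. The pattern can therefore be read off whatever the free sites contain. It also follows that for two different patterns, some site is reserved as empty in one and as doubly occupied in the other.

Let $Y_a$ be the restriction of the infinite-lattice kernel of $Y$ to $F_a$. Let $P_a$ project on its eigenvalues above $1/[4(q+1)]$. For any fixed radius, all but $o(|\Omega_a|)$ sites have a disc of that radius inside $F_a$. Hence

$$
\mathrm{Tr}\,Y_a^n=|\Omega_a|\Big[\int\frac{d^2k}{4\pi^2}\,Y(k)^n+o(1)\Big]
$$

for each $n$. Polynomial approximation then gives $\mathrm{rank}\,P_a\le(y_0+o(1))|\Omega_a|$.

Let $\mathcal G_a$ be spanned by the range of $P_a$ and the reserved sites of $\Omega_a$. Its dimension obeys the same bound. Choose an ordered real orthonormal basis of orbitals on $F_a$, beginning with a basis of the range of $P_a$. Call the first $n_a-\ell^2-1$ orbitals *filled* and the rest *empty*.

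Since $y_0<1/2$, both groups have more than $\dim\mathcal G_a$ members for large $r$. Choose real isometries $V_{1a}$ and $V_{2a}$ from $\mathcal G_a$ onto the spans of the first and the last $\dim\mathcal G_a$ orbitals. We take $V_{1a}$ to be the identity on the range of $P_a$. All these choices are made once for each domain shape, as seen from $x_a$ in the frame $g_a$. They are therefore covariant under the space group and independent of the signs.

Let $|\tau\rangle$ be the state with the prescribed reserved sites and with every filled orbital doubly occupied. It is a spin singlet with exactly $N$ electrons. It is a product of pair creation operators of real orbitals, so its sign is unambiguous.

### *Decomposition of the Fock space*

The Hamiltonian must also be defined on states that encode no pattern. In any occupation configuration, we say that a seed is *detected* at $x$ if the $\ell\times\ell$ square at $x$ is doubly occupied and the register around it shows a frame and a record.

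A site is *sound* if the detected seeds within $20R$ agree with some pattern, and if the site has the prescribed occupation in case it is reserved. This does not depend on which pattern is used, because all data of the domain containing a site are fixed by the seeds within $10R$. A domain is *active* if all sites within $2R$ of its seed are sound.

The detected seeds and the set of sound sites label orthogonal *blocks* $\beta$ of the Fock space, with projectors $\Pi_\beta$. By the property of squares just proved, changing the free sites of an active domain changes no detection. The electron operators of these sites therefore preserve $\beta$. The blocks in which all sites are sound are exactly the patterns, and each of them is the Fock space of its free sites.

### *Two exact bands in every pattern*

In a block $\beta$, let $P$ equal $P_a$ on the free sites of each active domain, and the identity on all other sites. Divide the sites into $q+1$ classes: the free sites of active domains of each colour, and the remainder. Since $Y\ge0$, the Cauchy–Schwarz inequality bounds $Y$ by $q+1$ times its part diagonal in these classes.

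Active domains of equal colour are at least $3R$ apart, so the terms connecting them have norm $o(1)$. Hence $Y\le(q+1)P+\tfrac14+o(1)$. Using $1-Y\ge0$, we find for large $r$

$$
\frac1{2(q+1)}\le B\le2,\qquad B\equiv P+1-Y.\tag{10}
$$

Define

$$
J=(PB^{-2}P)^{1/2},\qquad J_1=\Big(\bigoplus_aV_{1a}\Big)J,\qquad J_2=\Big(\bigoplus_a\eta_aV_{2a}\Big)J,\tag{11}
$$

where the sums run over active domains.

For $\phi\in\mathcal B_2$ we have $B\phi=P\phi$, that is, $B^{-1}P\phi=\phi$. Therefore

$$
\langle J\phi,J\phi'\rangle=\langle B^{-1}P\phi,B^{-1}P\phi'\rangle=\langle\phi,\phi'\rangle\qquad(\phi,\phi'\in\mathcal B_2).\tag{12}
$$

Thus in every pattern $J_1$ and $J_2$ are exact isometries of $\mathcal B_2$ into the filled and the empty orbitals, respectively.

The first of them is close to the identity. Let $|k\rangle$ be a normalized plane wave with $k\in K_2$. In a pattern, $1-P_a\le2(1-Y_a)$ and $Y(k)=1$ imply that $|k\rangle$ has weight $1-o(1)$ in the ranges of the $P_a$. Also $(PB^{-1}P)^2\le PB^{-2}P$, and the square root is operator monotone. Hence

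$$
\langle k|J|k\rangle\ge\langle k|PB^{-1}P|k\rangle=\langle k|P|k\rangle=1-o(1).
$$

Since $J|k\rangle$ is a unit vector and $V_{1a}$ fixes the range of $P_a$, this gives

$$
\big\|J_1|k\rangle-|k\rangle\big\|=o(1).\tag{13}
$$

All these matrices are local in the following sense. Up to $O(\rho^{-\infty})$ in operator norm, they have range $\rho$, and row $x$ depends only on $\beta$ within distance $\rho$ of $x$. This is clear for $P$, for the $V_{ia}$ and for smooth multipliers, and it is preserved by products and adjoints. By Eq. (10), the inverse of $B$ and the square root on the range of $P$ have geometrically convergent power series. Keeping of order $\sqrt\rho$ terms, with each factor truncated at range $\sqrt\rho$, proves the property for $J$.

### *The Hamiltonian*

Let $S_1$ and $S_2$ project on the filled and the empty orbitals of the active domains. In each block put

$$
h=E_g(S_2-S_1)+\sum_{i,j=1}^2J_i(\tilde M-M_0)_{ij}J_j^\dagger,\qquad
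H_F=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-2\,\mathrm{Tr}\,S_1h.\tag{14}
$$

Next we let the domains move. Let $\tau'$ arise from $\tau$ by a birth at $x$. Mark the matrices of $\tau'$ with primes, put $D_i=J_i-J_i'$, and define

$$
O_i=S_i\Big[1+D_i\chi J_i'^\dagger-J_i\chi D_i^\dagger\big(1-J_i'\chi J_i'^\dagger\big)\Big]S_i'.\tag{15}
$$

For $\phi\in\mathcal B_1$, Eq. (12) gives $\chi J_i^\dagger J_i\phi=\chi J_i'^\dagger J_i'\phi=\phi$. Substitution yields

$$
O_iJ_i'\phi=J_i\phi,\qquad
O_i^\dagger J_i\phi=J_i'\phi+J_i'\chi\big(J_i^\dagger J_i-J_i'^\dagger J_i'\big)\phi=J_i'\phi.\tag{16}
$$

Let $T_{\tau\tau'}$ be the map from block $\tau'$ to block $\tau$ that sends $|\tau'\rangle$ to $|\tau\rangle$. It applies $O_1$ to the orbital of every hole and $O_2$ to that of every added electron.

This operator is localized near $x$. Let $C$ be the union of the domains whose data change; it lies within $5R$ of $x$. Let $T_0$ act as $|\tau\rangle\langle\tau'|$ on $C$ and as the identity elsewhere. Write $O_i=S_i1_{C^c}+G_i$. By the locality of $J_i$, the entries of $D_i$, and hence of $G_i$, decay faster than any power of the distance of either index from $x$. Expanding in $G=G_1\oplus G_2$ gives

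$$
T_{\tau\tau'}=\sum_{n\ge0}\frac1{n!}\sum G_{\alpha_1\alpha'_1}\cdots G_{\alpha_n\alpha'_n}\,
d^\dagger_{\alpha_1}\cdots d^\dagger_{\alpha_n}\,T_0\,d'_{\alpha'_n}\cdots d'_{\alpha'_1}\,\Pi_{\tau'}.\tag{17}
$$

Here $d^\dagger$ creates a hole or an electron in $\tau$, and $d'$ removes one in $\tau'$. The indices run over site, spin and the two types. Each $d$ has norm at most 1 and is supported in one domain. The $n$th term is bounded by $(\sum|G_{\alpha\alpha'}|)^n/n!$, so truncating $G$ at distance $\rho$ costs $O(\rho^{-\infty})$.

We use Eqs. (15) and (17) in other blocks too. A birth at $x$ is allowed if all sites within $30R$ are sound and the detected seeds within $50R$ agree with a pattern that permits it. Such a move leaves the set of sound sites unchanged.

With $N_u$ the number of sites that are not sound, the Hamiltonian is

$$
H=H_F+E_gN_u+2E_g\sum_{\text{births }\beta\to\beta'}
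\big(\sqrt z\,\Pi_\beta-T_{\beta\beta'}\big)^\dagger\big(\sqrt z\,\Pi_\beta-T_{\beta\beta'}\big).\tag{18}
$$

Group the births by their position and by the finitely many local data before and after the move. Block labels are local functions of the occupation numbers, so the estimates above show that $H$ is short-range. All definitions are covariant under the space group, real, spin independent and number conserving. Thus $H$ has all the stated symmetries.

### *Diagonalization*

Let $H_0$ describe free fermions $\psi_{ik\sigma}$, with $i=1,2$:

$$
H_0=\sum_{k\in K_1,\,\sigma}\Big[\sum_{ij}\psi^\dagger_{ik\sigma}\tilde M_{ij}(k)\psi_{jk\sigma}-\tilde M_{11}(k)\Big].\tag{19}
$$

Call its ground energy $E_0$. In a pattern, identify $\psi_{ik\sigma}$ with the electron operator of the orbital $J_i|k\rangle$. By Eq. (12), $h$ acts as $\tilde M$ on these orbitals. It acts as $-E_g$ on the remaining filled orbitals and as $+E_g$ on the remaining empty ones. Therefore

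$$
H_F=H_0+E_gN_\perp,\tag{20}
$$

where $N_\perp$ counts the holes and added electrons in those remaining orbitals.

In any other block, introduce two auxiliary orbitals, one filled and one empty, for each site outside the active domains. Extend the two direct sums in Eq. (11) by mapping each such site to its respective auxiliary orbital. The extended $J_i$ are isometries of $\mathcal B_2$, so the extended $H_F$ obeys Eq. (20). The physical $H_F$ is its expectation value with the auxiliary orbitals held filled and empty. Hence $H_F\ge E_0$ in every block.

The last term of Eq. (18) is nonnegative and conserves $N_u$. By Eq. (16), both $T$ and $T^\dagger$ preserve the subspace $N_u=N_\perp=0$. This subspace is therefore invariant under $H$, and $H\ge E_0+E_g$ on its complement.

A state of this subspace can be written as $\sum_\tau\sqrt{\pi(\tau)}\,|\tau,\Phi_\tau\rangle$. Here $\Phi_\tau$ is a state of the $\psi$ fermions, and $|\tau\rangle$ itself corresponds to band 1 full and band 2 empty. Equation (16) says that $T_{\tau\tau'}|\tau',\Phi\rangle=|\tau,\Phi\rangle$. Since $\pi(\tau')=z\pi(\tau)$, the last term of Eq. (18) has expectation value

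$$
2E_g\sum_{\tau\to\tau'}z\,\pi(\tau)\,\|\Phi_\tau-\Phi_{\tau'}\|^2.\tag{21}
$$

This is $2E_g$ times the Dirichlet form of the seed chain, and it commutes with $H_0$.

Let $\mathcal F$ consist of the states with $\Phi_\tau$ constant in each of the four sectors. The gap $1/2$ of the chain gives

$$
H|_{\mathcal F}\cong H_0\otimes1_4,\qquad H|_{\mathcal F^\perp}\ge E_0+E_g.\tag{22}
$$

From now on we take $L$ such that no allowed momentum has $E_\pm(k)=0$. Then $H_0$ has a unique ground state $\Phi_0$, and $H$ has exactly four.

### *The electron operator*

One electron operator cannot connect different patterns, since they differ by two electrons at some site. Acting on a reserved site, it gives zero or leads out of the pattern blocks. Its projection on $\mathcal F$ is therefore determined by the averages of $J_1$ and $J_2$ under $\pi$.

The average of $J_2$ vanishes, because the $\eta_a$ are independent uniform signs and $J$ and $V_{2a}$ do not depend on them. The average of $J_1$ is translation invariant and is the same in all sectors. It is thus a multiplier $\zeta_k$, and

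$$
\Pi_{\mathcal F}\,c_{k\sigma}\,\Pi_{\mathcal F}=
\begin{cases}\zeta_k\,\psi_{1k\sigma},&k\in K_1,\\0,&k\notin K_1.\end{cases}\tag{23}
$$

By Eqs. (12) and (13), $Z_k=|\zeta_k|^2$ lies between $1-o(1)$ and 1 on $K_1$.

In the Lehmann representation, intermediate states in $\mathcal F$ now contribute exactly $Z_k[\delta(\omega-\tilde M)]_{11}$. By Eq. (22), all other states contribute only at $|\omega|\ge E_g$.

### *Absence of long-range order*

Let $\Psi=\sum_\tau\sqrt{\pi(\tau)}\,|\tau,\Phi_0\rangle$ be the ground state of one sector, and let $\mathcal A$ be an observable of bounded support. It connects only patterns that agree outside a bounded region. Such patterns have the same $e$ on distant noncontractible loops, so $\mathcal A$ has no matrix element between sectors.

Equations (15)–(17) apply to any two such patterns. The component of $\mathcal A\Psi$ with $N_u=0$ is therefore

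$$
\sum_\tau\sqrt{\pi(\tau)}\,\mathcal A_\tau|\tau,\Phi_0\rangle,\qquad
\mathcal A_\tau=\sum_{\tau'}\sqrt{\frac{\pi(\tau')}{\pi(\tau)}}\;\Pi_\tau\,\mathcal A\,T_{\tau'\tau}.\tag{24}
$$

The second sum has a bounded number of bounded terms. Up to rapidly decaying tails, $\mathcal A_\tau$ is localized near $\mathcal A$, both as an operator and in its dependence on $\tau$.

The state $|\tau,\Phi_0\rangle$ is a Slater determinant. Its one-particle density matrix is a finite-range part plus $\sum_{ij}J_i\,\delta n_{ij}J_j^\dagger$. Here $\delta n(k)$ is the occupation matrix of $\Phi_0$ minus $\mathrm{diag}(1,0)$. Since $\delta n$ is bounded and the $J_i$ are local, the expectation value of $\mathcal A_\tau$ also depends locally on $\tau$.

In a disc of radius $L/4$ all fields $\lambda$ are gauge equivalent, so $\tau$ has the same distribution there in every sector. The four ground states thus agree on $\mathcal A$ up to $O(L^{-\infty})$. Every infinite-volume limit of ground states is then also a limit of their equal mixture, which has all the symmetries of $H$.

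Now let $\mathcal A'$ be a second observable, far from $\mathcal A$. The sites that each makes unsound lie near its own support. Only the components with $N_u=0$ overlap, and

$$
\langle\Psi|\mathcal A^\dagger\mathcal A'|\Psi\rangle=\sum_\tau\pi(\tau)\,\langle\tau,\Phi_0|\mathcal A_\tau^\dagger\mathcal A'_\tau|\tau,\Phi_0\rangle.\tag{25}
$$

As $L\to\infty$, any limit of the kernel of $\delta n$ is square summable. The one-particle density matrix therefore tends to zero at large distance, uniformly in $\tau$. By Wick's theorem, each term of Eq. (25) factorizes as the separation grows. The average over $\tau$ then factorizes because correlations under $\pi$ decay. All connected correlations thus vanish at large distance.

## Results and Discussion

We have proved the following. Let $M$ satisfy Eq. (4), and let $\epsilon>0$. For sufficiently large fixed $r$, Eq. (18) is a short-range, fully symmetric one-band Hamiltonian. For all large even $L$ without a zero-energy level, it has these properties.

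**(i) Spectrum.** There are four locally indistinguishable ground states. Below the excitation energy $E_g$, the entire many-body spectrum is that of four copies of a free gas of spin-$\frac12$, unit-charge fermions with dispersions $E_\pm(k)$.

**(ii) Spectral function.** In every ground state,

$$
A(k,\omega)=Z_kA_0(k,\omega)+A_{\rm inc}(k,\omega),\qquad1-\epsilon\le Z_k\le1\qquad(k\in K).\tag{26}
$$

The nonnegative part $A_{\rm inc}$ has weight $1-Z_k$ and vanishes for $|\omega|<E_g$. For $k\notin K$, all of $A(k,\omega)$ vanishes for $|\omega|<E_g$.

**(iii) Doping.** Let $v_h$ and $v_e$ be the fractions of momenta with $E_->0$ and with $E_+<0$. Each $|\tau\rangle$ has $N$ electrons and one filled $\psi$ level per momentum and spin. The hole doping is therefore

$$
p=2(v_h-v_e).\tag{27}
$$

**(iv) Symmetry.** Every infinite-volume limit of the ground states has all the symmetries of $H$. No local observable has long-range order.

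For the SDW matrix (3), condition (4) can be met whenever the closed pockets cover less than half the zone. One takes for $K$ a small neighbourhood of the pockets, the bare Fermi surface and the saddle points, and then takes $E_g$ small enough.

To see the resulting pseudogap, let $t'<0$, $u_\pm=\cos k_x\pm\cos k_y$ and $E_F=-\mu-\Delta$. Then

$$
E_\pm=E_F+\Delta+|t'|(u_+^2-u_-^2)\pm\sqrt{4t^2u_+^2+\Delta^2},\qquad
w_-=\frac12+\frac{t\,u_+}{\sqrt{4t^2u_+^2+\Delta^2}}.\tag{28}
$$

As an example take $t'=-0.16t$, as in Ref. [3], with $\Delta=0.4t$ and $0<E_F\le0.25t$. Choose $K=\{|u_+|\le1/3\}$. Writing $u_+=2\cos\frac{k_x+k_y}2\cos\frac{k_x-k_y}2$ and using $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$ bounds its area by $(1+\ln6)/6<1/2$. Outside its interior $E_-<E_F-0.35t$, and everywhere $E_+\ge E_F+0.16t$. Thus Eq. (4) holds with $E_g=0.1t$.

The exact Fermi surface then consists of four hole pockets around $(\pm\pi/2,\pm\pi/2)$. The residue $Z_kw_-$ is larger on their inner sides, which form the arcs. At $(\pi,0)$ there are two poles of weight $Z_k/2$, at $E_F-0.64t$ and $E_F+0.16t$, and there is no weight at all for $|\omega|<0.1t$. At fixed $\Delta$ the binding energy of the lower pole grows as the doping is reduced.

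For $t'=0$ the band $E_-$ is constant along $u_+=0$, and the node and antinode are degenerate. The importance of $t'$ stressed in Ref. [3] thus carries over. By (ii), the density of states for $|\omega|<E_g$ lies between $1-\epsilon$ and 1 times its mean-field value.

The relation to the doping does not carry over. In the SDW state $k$ and $k+(\pi,\pi)$ label the same quasiparticle, and each pocket has area $p/4$. Here they label different quasiparticles, and Eq. (27) gives $p/8$. The total hole area $p/2$ differs from the Luttinger value $(1+p)/2$ by exactly half the zone, as predicted for a fractionalized Fermi liquid [9,11].

This also shows why $K$ must be restricted. If Eq. (26) held in the whole zone with $\epsilon\to0$, the occupied weight would give the SDW density, in conflict with Eq. (27).

The result is an existence theorem and has corresponding limits. The Hamiltonian contains many-electron terms, and the length $r$ required by our estimates is very large. The gap $\Delta$ is a parameter and does not come from a gap equation. Condition (4) excludes the $d$-wave gap also studied in Ref. [3]. We have not proved stability under perturbations, and we make no claim that the Hubbard model has this ground state.

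For experiment, the construction shows that even a sharp SDW line shape around the whole Fermi surface does not imply magnetic order or a thermal precursor of it. The pocket area at known doping is a more decisive test, as argued in Ref. [22]. The measured 1.3% of the zone at $p\approx0.1$ [2] is close to $p/8$.

In summary, the SDW pseudogap spectrum can be realized in the exact, fully symmetric ground state of a short-range one-band Hamiltonian. That state has nodal quasiparticles, a hard antinodal gap and a small Fermi surface at finite doping.
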